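# Entrance measures of degenerate time-inhomogeneous SDEs: classification, almost periodicity and criteria for geometric convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article we study the long time behaviour of stochastic differential equations (SDEs) whose coefficients are smooth in space and measurable in time, and whose noise may be degenerate everywhere and at all times. For periodic, quasi-periodic, almost periodic and more general recurrent coefficients, we classify all tight entrance measures, assuming only that the associated control systems are accessible. They are the mixtures of countably many entrance measures with disjoint supports, they are almost periodic when the coefficients are, and every solution that is bounded in probability converges to one of them in total variation. Thus Massera's theorem, which fails for almost periodic ordinary differential equations, holds for these SDEs with no dissipativity or separation condition. Under a Lyapunov condition, accessibility is necessary and sufficient for geometric convergence to a finite family of entrance measures. Without any recurrence in time, we prove that uniform geometric convergence to a single entrance measure, the local Doeblin condition, and controllability of all limit equations are equivalent. Convergence persists when the system expands, or the noise vanishes, over arbitrarily long intervals.

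**MSC2020 subject classifications:** Primary 60H10, 60J60; secondary 34C27, 37A50, 93B05.

## 1 Introduction to the problem and general results

An SDE with time-dependent coefficients usually has no invariant measure. Its statistical equilibrium is an entrance measure, that is, a family of laws indexed by the whole time axis and carried into one another by the transition probabilities. One wants to know when such a family exists, when it is unique, how fast it attracts solutions, and whether it inherits the recurrence of the coefficients. A guiding example is the forced double-well climate model of Benzi-Parisi-Sutera-Vulpiani [3].

Feng-Qu-Zhao [9] gave general sufficient conditions. They extended Harris's theorem, in the form due to Hairer-Mattingly [13], to time-inhomogeneous semigroups (see also Douc-Moulines-Rosenthal [7] and Liu-Lu [21]), and verified the local Doeblin condition through a lower bound on the density. Their systems may expand and their noise may vanish over long intervals, but the noise must be elliptic on the intervals that produce the contraction. Noise that is degenerate at all times has been treated under Hörmander conditions, for periodic drifts by Höpfner-Löcherbach-Thieullen [14] and for the quasi-periodically forced Navier-Stokes equations by Liu-Lu [20].

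Two basic problems remain. The first is existence. For periodic coefficients, a solution that is bounded in probability yields a periodic measure (Khasminskii [15]), as in Massera's theorem [23]. For almost periodic ordinary differential equations the corresponding statement is false (Fink-Frederickson [11]). Accordingly, results on almost periodic and quasi-periodic measures have relied on dissipativity or on separation conditions of Favard or Amerio type (Cheban-Liu [5], Feng-Qu-Zhao [8, 9], Liu-Wang [22]). The second problem is that the conditions for convergence in these works, and in the periodic theory of Feng-Zhao-Zhong [10], are only sufficient. They do not say how much noise is really needed, or what happens when uniqueness fails.

In this paper we solve both problems for coefficients that are smooth in space. This is more spatial regularity than [9] requires. Consider on $\mathbb R^d$ the equation
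$$dX_t=b(t,X_t)\,dt+\sum_{l=1}^m\sigma_l(t,X_t)\,dW^l_t, \tag{1.1}$$
with generator $\mathcal L_t$, transition probability $P(t,s,x,\cdot)$, and operators $P(t,s)$ on functions and $P^*(t,s)$ on measures.

**Assumption 1.**

(i) The coefficients $b$ and $\sigma=(\sigma_1,\dots,\sigma_m)$ are Borel and smooth in $x$. They and all their $x$-derivatives are bounded on $\mathbb R\times B$ for every ball $B$.

(ii) For every $x$, $\ \lim_{\tau\to0}\sup_s\int_s^{s+1}|\sigma(r+\tau,x)-\sigma(r,x)|\,dr=0$.

(iii) There are $V\in C^2(\mathbb R^d;[0,\infty))$ tending to infinity at infinity, a bounded Borel function $\alpha$ and a constant $\Lambda\ge0$ such that $\mathcal L_tV\le\alpha_tV+\Lambda$.

Condition (ii) holds if $\sigma$ is uniformly continuous in time; nothing of this kind is asked of $b$. Condition (iii) only prevents explosion. Some of the results also use dissipativity on average.

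**Assumption 2.** There are $\kappa\ge0$ and $\gamma>0$ such that $\int_s^t\alpha_r\,dr\le\kappa-\gamma(t-s)$ for all $s\le t$.

An *entrance measure* is a family of probability measures $(\mu_t)_{t\in\mathbb R}$ with $P^*(t,s)\mu_s=\mu_t$ for all $s\le t$. It is *tight* if the set $\{\mu_t\}$ is tight. We write $|A|$ for Lebesgue measure, $\|\cdot\|$ for the total variation norm, $d_w\le\|\cdot\|$ for the bounded Lipschitz distance, and
$$\rho_\beta(\mu,\nu)=\int(1+\beta V)\,d|\mu-\nu|,\qquad \rho=\rho_1 .$$

Fix $V$, $\Lambda$, a bound for $|\alpha|$ and the bounds in (i). Let $\mathcal C$ be the set of all equations $\theta=(b,\sigma)$ satisfying (i) and (iii) with these data, up to null sets of times. We give $\mathcal C$ the metrizable topology in which $\theta^n\to\theta$ means
$$\int_u^v(b^n-b)(r,x)\,dr\to0,\qquad\int_u^v|\sigma^n-\sigma|(r,x)\,dr\to0\qquad\text{for all }u<v\text{ and }x .$$
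Let $\theta_s=(b(\cdot+s,\cdot),\sigma(\cdot+s,\cdot))$. The *hull* $\Theta$ of (1.1) is the closure of $\{\theta_s:s\in\mathbb R\}$, and its elements are the *limit equations*. The hull is *minimal* if the shifts of each limit equation are dense in it.

This is the case when the coefficients are almost periodic in the sense of Bohr, locally uniformly in $x$. In particular it is the case when they are *quasi-periodic with periods* $\tau_1,\dots,\tau_n$. This means that the $1/\tau_j$ are rationally independent, and that the dependence on $t$ is the restriction to the diagonal of a continuous function on $\mathbb R^n$ with period $\tau_j$ in the $j$-th variable. For entrance measures these notions refer to $d_w$.

The control system of (1.1) is
$$\dot y=b_0(t,y)+\sigma(t,y)h_t,\qquad b_0=b-\tfrac12\sum_lD\sigma_l\,\sigma_l . \tag{1.2}$$
A control $h\in L^2([s,t];\mathbb R^m)$ is *admissible* from $(s,x)$ if the solution with $y_s=x$ exists on $[s,t]$. Let $\mathcal R(t,s,x)$ be the set of the resulting endpoints $y_t$. Let $\mathcal R_L(t,s,x)$ be the subset obtained with $\|h\|_{L^2}\le L$ and $\sup|y|\le L$.

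**Definition 1.1.** The equation is *accessible* if for all $s,x$ there is $t$ with $|\mathcal R(t,s,x)|>0$. It is *controllable* if for all $s,x,y$ there is $t$ with $|\mathcal R(t,s,x)\cap\mathcal R(t,s,y)|>0$.

Both properties are deterministic. Accessibility follows from ellipticity, and also from a Hörmander condition that allows measurable time dependence (Proposition 3.5). Our first result needs no dissipativity.

**Theorem 1.2.** *Suppose Assumption 1 holds, the hull is minimal and every limit equation is accessible.*

*(i) There is an at most countable, possibly empty, family of tight entrance measures $\mu^i$, with pairwise disjoint supports at every time, such that the tight entrance measures are exactly the convex combinations $\sum_ip_i\mu^i$.*

*(ii) If the laws $P^*(t,s)\nu$, $t\ge s$, are tight, then there is a unique tight entrance measure $\mu$ with $\|P^*(t,s)\nu-\mu_t\|\to0$ as $t\to\infty$.*

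*(iii) If the coefficients are almost periodic, then so is every tight entrance measure. If they are quasi-periodic with periods $\tau_1,\dots,\tau_n$, then each $\mu^i$ is quasi-periodic with periods $q_i\tau_1,\dots,q_i\tau_n$ for some integer $q_i\ge1$.*

In particular, such an almost periodic or quasi-periodic SDE has an entrance measure of the same type *if and only if* some solution is bounded in probability on a half-line $[s,\infty)$. Under dissipativity, accessibility is exactly what is needed for a geometric rate.

**Theorem 1.3.** *Suppose Assumptions 1 and 2 hold and the hull is minimal. The following are equivalent.*

*(a) Equation (1.1) is accessible.*

*(b) There are tight entrance measures $\mu^1,\dots,\mu^N$ with pairwise disjoint supports at every time, probability vectors $p(s,x)$ and constants $C,\lambda>0$ such that for all $s\le t$ and $x$,*
$$\rho\Big(P(t,s,x,\cdot),\sum_{i=1}^Np_i(s,x)\mu^i_t\Big)\le C(1+V(x))e^{-\lambda(t-s)} .$$

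*In this case every limit equation is accessible, so Theorem 1.2 applies. Moreover, $N=1$ if and only if (1.1) is controllable.*

The next theorem assumes no recurrence in time.

**Theorem 1.4.** *Suppose Assumptions 1 and 2 hold. The following are equivalent.*

*(a) There are a tight entrance measure $\mu$ and $C,\lambda>0$ such that $\rho(P(t,s,x,\cdot),\mu_t)\le C(1+V(x))e^{-\lambda(t-s)}$ for all $s\le t$ and $x$.*

*(b) (Local Doeblin condition.) For every $R$ there are $T,\delta>0$ and balls $B^s$ of radius $\delta$ such that $P(s+T,s,x,A)\ge\delta|A\cap B^s|$ for all $s$, all $|x|\le R$ and all Borel sets $A$.*

*(c) Every limit equation is controllable.*

*(d) For every $R$ there are $T,L,\delta>0$ such that $|\mathcal R_L(s+T,s,x)\cap\mathcal R_L(s+T,s,y)|\ge\delta$ for all $s$ and all $|x|,|y|\le R$.*

Finally, we allow the system to expand, and the noise to vanish, over arbitrarily long intervals.

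**Theorem 1.5.** *Let $\mathcal H\subset\mathcal C$ be a compact set of controllable equations, and let $\kappa\ge0$, $\gamma>0$. There are an open set $\mathcal U\supset\mathcal H$ in $\mathcal C$ and $C,\lambda>0$ with the following property. For $\theta\in\mathcal C$ put*
$$G=\Big\{r:\ \theta_r\in\mathcal U\ \text{ and }\int_u^r\alpha\le\kappa-\gamma(r-u)\text{ for all }u\le r\Big\}.$$
*If $|G\cap(-\infty,0]|=\infty$, then $\theta$ has a unique entrance measure $\mu$ with $\sup_{r\in G}\int V\,d\mu_r<\infty$, and*
$$\rho(P(t,s,x,\cdot),\mu_t)\le C_t(1+V(x))e^{-\lambda|G\cap[s,t]|},\qquad s\le t, \tag{1.3}$$
*where $C_t<\infty$, and $C_t=C$ for $t\in G$.*

*In particular, if Assumption 1 holds, every limit equation is controllable and $\limsup_{T\to\infty}\frac1T\int_{-T}^0\alpha<0$, then the convergence as $s\to-\infty$ is geometric.*

For smooth coefficients and bounded $\alpha,\Lambda$, the last statement removes from [9, Theorem 4.2] both the ellipticity and the restrictions on the expanding intervals. The ellipticity at all times in the quasi-periodic result [9, Theorem 6.4] can be replaced by a bracket condition at a single instant (Corollary 6.1). For the double-well model with noise that vanishes around the barrier, we find exactly which forcings give geometric convergence (Example 6.2).

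Let us comment on the proofs. That controllability implies mixing is a well-established principle for time-homogeneous systems (Arnold-Kliemann [1], Shirikyan [27]). So is the decomposition of a hypoelliptic diffusion into invariant control sets (Kliemann [16]). Lower bounds from regular controls go back to Ben Arous-Léandre [2]. Our Proposition 3.1 is close to [27] and to Cheng [6], and adds uniformity in the coefficients.

In discrete time with finite-dimensional noise, accessibility and regular controls are linked by Sard's theorem (Meyn-Tweedie [24, Chapter 7]), which is not available on Wiener space. For necessity we choose a control of maximal rank, as in Krener's theorem [17]. We then show that the solution lies on a random manifold of lower dimension generated by an *independent* Brownian motion. Confinement to submanifolds under the UFG condition was studied by Cass-Crisan-Dobson-Ottobre [4].

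The key to Theorem 1.2 is that the total variation distance between tight entrance measures is *constant* in time. This is the separation property that earlier work had to assume. Its proof adapts the argument of Freudenthal-Hurewicz [12] that a nonexpansive surjection of a compact metric space is an isometry. The passage to almost periodicity follows the covering idea of Sacker-Sell [26].

## 2 Limit equations and the support of the solution

We use two results from Kunita [19], both valid for measurable time dependence.

First, suppose the coefficients satisfy Assumption 1(i) and vanish outside a ball. Then the solutions form a stochastic flow of smooth diffeomorphisms, which also depends smoothly on smooth finite-dimensional parameters. Its derivatives are jointly continuous and solve the differentiated equations. Their suprema over bounded sets have moments of all orders, controlled by the bounds on the coefficients [19, Section 4.6]. *Cutting off at $R$* will mean multiplying $b$ and $\sigma$ by a fixed smooth compactly supported function equal to $1$ on $B_R=\{|x|<R\}$.

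Second, if $d\Psi_r(u)=f_r(u)\,dr+\sum_lg_{l,r}(u)\,dW^l_r$ is a smooth random field and $U$ is a continuous semimartingale, then the Itô-Wentzell formula holds [19, Theorem 3.3.1]:
$$d[\Psi_r(U_r)]=f\,dr+\sum_lg_l\,dW^l+D\Psi\,dU+\tfrac12D^2\Psi\,d\langle U\rangle+\sum_lDg_l\,d\langle W^l,U\rangle . \tag{2.1}$$

By Itô's formula and stopping, equations in $\mathcal C$ do not explode, and $P(t,s)V\le e^{\int_s^t\alpha}V+\Lambda\int_s^te^{\int_u^t\alpha}du$. Hence, if $\int_u^t\alpha\le\kappa-\gamma(t-u)$ for all $u\le t$, then
$$P(t,s)V\le Ke^{-\gamma(t-s)}V+K\quad(s\le t),\qquad K:=e^\kappa(1+\Lambda/\gamma). \tag{2.2}$$
Under Assumption 2 every tight entrance measure satisfies $\int V\,d\mu_t\le K$. Indeed, $\int V\wedge R\,d\mu_t\le\int(Ke^{-\gamma(t-s)}V+K)\wedge R\,d\mu_s$, and we let $s\to-\infty$ and then $R\to\infty$.

We abbreviate the transition probability of $\theta$ from time $0$ to time $t$ by $P^\theta_t$.

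**Lemma 2.1.** *(i) Under Assumption 1 the hull is compact. If Assumption 2 holds, it holds for every limit equation with the same constants.*

*(ii) If $\theta^n\to\theta$ and $x_n\to x$, then the solutions converge in probability, uniformly on bounded time intervals.*

*(iii) Let also $h^n\to h$ weakly in $L^2$. Suppose that $h$ is admissible, or that the $h^n$ are admissible with uniformly bounded paths. Then $h$ and all but finitely many $h^n$ are admissible, and the controlled paths converge uniformly.*

*Parts (ii) and (iii) use only common bounds in Assumption 1(i) and, for (ii), non-explosion.*

*Proof.* (i) Let $(s_n)$ be given. The primitives $\int_0^tb(r+s_n,x)\,dr$ have a subsequence converging locally uniformly with all $x$-derivatives. The limit is Lipschitz in $t$, and its time derivative obeys the same bounds as $b$. By Assumption 1(ii) and the Kolmogorov-Riesz theorem, along a further subsequence $\sigma(\cdot+s_n,x)$ converges in $L^1_{loc}$ for rational $x$, and hence for all $x$. The inequalities in Assumptions 1(iii) and 2 pass to the limit, with a weak-$*$ limit of $\alpha_{\cdot+s_n}$.

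(ii) By stopping we may cut off the coefficients. Because of the bounds on the derivatives, the convergences defining $\theta^n\to\theta$ are uniform in $x$ and hold for all $x$-derivatives. By Gronwall's inequality it suffices that
$$\int(b^n-b)(r,X_r)\,dr\qquad\text{and}\qquad\int(\sigma^n-\sigma)(r,X_r)\,dW_r$$
tend to zero in mean square, uniformly in time. For the second term this is Doob's inequality. For the first, approximate the continuous path $X$ by step functions.

(iii) The argument is the same, with the terms $\int(b^n_0-b_0)(r,y_r)\,dr$ and $\int(\sigma^nh^n-\sigma h)(r,y_r)\,dr$. $\square$

In particular $P_t^{\theta*}\nu$ is weakly continuous in $(\theta,\nu)$. Also, $\operatorname{supp}P(t,s,x,\cdot)\subset\operatorname{supp}P^*(t,s)\nu$ whenever $x\in\operatorname{supp}\nu$.

The support theorem of Stroock-Varadhan [28] assumes that $\sigma$ is differentiable in time, so we prove the version we need.

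**Lemma 2.2.** *Suppose Assumption 1(i) holds and there is no explosion. The support of the law of the solution from $(s,x)$ in $C([s,t];\mathbb R^d)$ is the closure of the set of controlled paths. In particular $\operatorname{supp}P(t,s,x,\cdot)=\overline{\mathcal R(t,s,x)}$.*

*Proof.* Membership of a path in either set depends only on the coefficients near that path, so we may cut off. Divide $[s,t]$ into intervals $I_j=[t_j,t_{j+1}]$ of length $\varepsilon$. Let $\xi_j$ be the Brownian increment and $\bar\sigma$ the time average of $\sigma$ over $I_j$. Put
$$o_j^2=\varepsilon+\frac1\varepsilon\int_{I_j}\|\sigma(r,\cdot)-\bar\sigma\|_{C^1}^2\,dr,$$
$$\Gamma_j(y,\xi)=\int_{I_j}b_0(r,y)\,dr+\bar\sigma(y)\xi+\frac12\sum_{k,l}D\bar\sigma_k\bar\sigma_l(y)\,\xi^k\xi^l .$$
Since $\sigma\in L^2([s,t];C^1)$, we have $\varepsilon\sum_jo_j^2\to0$ as $\varepsilon\to0$.

By the Itô-Taylor expansion, the solution from $(t_j,y)$ has increment $\Gamma_j(y,\xi_j)+M_j+Z_j$ over $I_j$. Here $\mathbf E|Z_j|^2\le C\varepsilon^2o_j^2$ and
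$$M_j=\int_{I_j}(\sigma(r,y)-\bar\sigma(y))\,dW_r+\sum_{k,l}D\bar\sigma_k\bar\sigma_l(y)\,A_j^{lk},$$
where $A_j$ is the Lévy area. The first term of $M_j$ is independent of $\xi_j$, and time reversal preserves $\xi_j$ and changes the sign of $A_j$. So $\mathbf E[M_j\mid\xi_j]=0$, and $\mathbf E|M_j|^2\le C\varepsilon o_j^2$. By Taylor's formula, the controlled path from $(t_j,y)$ with $h=\xi/\varepsilon$ has increment
$$\Gamma_j(y,\xi)+O(o_j|\xi|^2+\varepsilon^2+\varepsilon|\xi|+|\xi|^3).$$

Now let $(\Delta_j)$ be adapted, with $\Delta_0=0$, and suppose that for some numbers $c_j$ the conditional expectations given the past satisfy
$$|\mathbf E_j(\Delta_{j+1}-\Delta_j)|\le C\varepsilon(|\Delta_j|+c_j),\qquad\mathbf E_j|\Delta_{j+1}-\Delta_j|^2\le C\varepsilon(|\Delta_j|^2+c_j^2). \tag{2.3}$$
Doob's and Gronwall's inequalities then give $\mathbf E\max_j|\Delta_j|^2\le C'\varepsilon\sum_jc_j^2$. We apply this twice with $\Delta_j=X_{t_j}-y_{t_j}$. In both cases the oscillations within each $I_j$ have fourth moment $O(\varepsilon^2)$, so they are negligible as $\varepsilon\to0$.

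First let $y$ be driven by the control equal to $\xi_j/\varepsilon$ on $I_j$. Then (2.3) holds with $c_j=o_j$. Thus $X$ is a limit in probability of controlled paths, which gives one inclusion.

For the other, it suffices to treat bounded controls. By Girsanov's theorem we may absorb $\sigma h$ into the drift, so let $y$ be the path with $h=0$. Fix $\eta\in(0,1)$ and condition $\mathbf P$ on the event that $|\xi_j|\le\eta\sqrt\varepsilon$ for all $j$. The Brownian pieces on the different $I_j$ remain independent. Each has a density bounded by a constant depending only on $\eta$, and $\xi_j$ and $M_j$ still have mean zero. Hence (2.3) holds under the conditioned measure, with $c_j=\eta+C_\eta o_j$ and with $C$ independent of $\eta$. Taking first $\eta$ and then $\varepsilon$ small, we see that every neighbourhood of $y$ has positive probability. $\square$

## 3 The local Doeblin condition versus singular transition probabilities

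The admissible controls from $(s,x)$ on $[s,t]$ form an open subset of $L^2$. On it the endpoint map $\mathrm{End}:h\mapsto y_t$ is smooth, and
$$D\mathrm{End}(h)e=J_t\int_s^tJ_r^{-1}\sigma(r,y_r)e_r\,dr, \tag{3.1}$$
where $J_r$ is the derivative of $y_r$ with respect to $x$. The *rank* of $h$ is the rank of this linear map, and $h$ is *regular* if its rank is $d$. By (3.1), the rank of a concatenation is at least the rank of either part. By Lemma 2.2 there are admissible controls of every length, so a regular control can be prolonged to any later time.

### 3.1 Lower bounds from regular controls

**Proposition 3.1.** *Let $\theta\in\mathcal C$, and let $h$ be a regular control from $(0,x)$ on $[0,t]$ with endpoint $z$. There are $L,\delta>0$, a ball $B$ of radius $\delta$ and a neighbourhood of $(\theta,x)$ such that for every $(\theta',x')$ in it:*

*(i) each point within distance $\delta$ of $z$ lies in $\mathcal R^{\theta'}_L(t,0,x')$ and is the endpoint of a regular control;*

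*(ii) $P^{\theta'}_t(x',A)\ge\delta|A\cap B|$ for all Borel sets $A$.*

*Proof.* Choose bounded controls $e_1,\dots,e_d$ whose images under $D\mathrm{End}(h)$ are independent, and write $e(g)=\sum g_je_j$ for $g\in\mathbb R^d$. Cut off at a radius $R$ such that the path of $h$ lies in $B_R$.

(i) As $(\theta',x')\to(\theta,x)$, the maps $g\mapsto\mathrm{End}^{\theta',x'}(h+e(g))$ converge pointwise by Lemma 2.1. Their second derivatives are bounded, so they converge in $C^1$ near $0$. The inverse function theorem gives (i).

(ii) Let $X(g)$ solve the cut-off equation $\theta'$ from $x'$, with the drift $\sigma'e(g)$ added. We view $X$ as a random element of the separable space $C([0,t];C^1(\bar B_1;\mathbb R^d))$. It is continuous in probability with respect to $(\theta',x')$, by Lemma 2.1 and the moment bounds on second derivatives.

Take $(\theta',x')=(\theta,x)$ for the moment. The pair $(X(0),\partial_gX(0))$ solves an SDE whose control system is (1.2) together with its linearization in the directions $e_j$. By Lemma 2.2, with positive probability $X(0)$ stays in $B_R$ and $\partial_gX_t(0)$ is invertible. Let $\varphi$ be a point of the support of the law of $X$ with these two properties.

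By the inverse function theorem there are an open neighbourhood $\mathcal O$ of $\varphi$, a ball $B$ and $a,c>0$ such that every $\psi\in\mathcal O$ satisfies $\psi_r(g)\in B_R$ for $r\le t$, $|g|\le a$, and
$$|\{g:|g|\le a,\ \psi_t(g)\in A\}|\ge c|A\cap B|\qquad\text{for all Borel }A .$$
There is $p>0$ such that $\mathbf P(X\in\mathcal O)\ge2p$ for all $(\theta',x')$ near $(\theta,x)$. Choose $M$ so that the event $\Omega_M=\{\max_j|\int e_j\,dW|\le M\}$ has probability at least $1-p$. By Fubini's theorem,
$$pc\,|A\cap B|\le\int_{|g|\le a}\mathbf P\big(\{X_t(g)\in A,\ X(g)\text{ stays in }B_R\}\cap\Omega_M\big)\,dg .$$
The process $X(g)$ is the solution driven by $W+\int e(g)$, and on $\Omega_M$ the Cameron-Martin density of this shift is bounded above and below. So the integrand is at most $CP_t^{\theta'}(x',A)$. $\square$

### 3.2 Singularity in the absence of regular controls

**Proposition 3.2.** *Let $\theta\in\mathcal C$, and suppose there is no regular control, of any length, from $(s_0,x_0)$. Then there is $(s_1,x_1)$ such that, for every $t\ge s_1$, we have $|\mathcal R(t,s_1,x_1)|=0$ and $P(t,s_1,x_1,\cdot)$ is singular with respect to Lebesgue measure.*

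*Proof.* Let $k<d$ be the largest rank of a control from $(s_0,x_0)$. Suppose it is attained by $h^0$ on $[s_0,s_1]$, with endpoint $x_1$. Fix $t>s_1$.

*Step 1: the reachable set.* The controls of rank $k$ from $(s_0,x_0)$ on $[s_0,t]$ form an open set, which contains every prolongation of $h^0$. By the constant rank theorem and separability, its image is covered by countably many $k$-dimensional manifolds. Hence $|\mathcal R(t,s_1,x_1)|=0$.

*Step 2: tangency.* Choose controls $e_1,\dots,e_k$ with independent images under $D\mathrm{End}(h^0)$. For small $a_0$, the map $\iota(u)=\mathrm{End}(h^0+\sum u_je_j)$ embeds the disc $\{u\in\mathbb R^k:|u|\le a_0\}$, and $\iota(0)=x_1$.

Let $h$ be admissible from $(s_1,\iota(u))$, with path $y$ and Jacobian $J$. Consider the concatenation of $h^0+\sum u_je_j$ with $h$. The range of its differential contains the range of $J_tD\iota(u)$ and that of (3.1), and has dimension at most $k$. Therefore
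$$\sigma_l(r,y_r)\in\operatorname{range}J_rD\iota(u)\qquad\text{for all }l\text{ and almost all }r. \tag{3.2}$$

Property (3.2) says that $\sum_l\int_{s_1}^t|\sigma_l(r,y_r)\wedge Z^1_r\wedge\dots\wedge Z^k_r|^2dr=0$, where the $Z^j_r$ are the columns of $J_rD\iota(u)$. This functional of the path $(y,Z)$ is continuous. Lemma 2.2, applied to the SDE together with its linearization, shows that for each $u$ property (3.2) holds almost surely for the solution of the SDE from $(s_1,\iota(u))$. If $k=0$, the solution from $(s_1,x_1)$ is therefore deterministic and we are done. Let $k\ge1$.

*Step 3: two independent flows.* Cut off at $R$. Let $\Psi_r(u)$ and $\Psi'_r(u)$ be the solutions from $(s_1,\iota(u))$ driven by independent Brownian motions $W$ and $W'$. Each $\Psi_r$ and $\Psi'_r$ is an embedding. Fix $a<a_0$ and define
$$v_l(r,u)=(D\Psi_r^\top D\Psi_r)^{-1}D\Psi_r^\top\,\sigma_l(r,\Psi_r(u))\in\mathbb R^k .$$
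These adapted fields are smooth in $u$, with derivatives bounded by continuous adapted processes. So we can solve
$$dU=\sum_lv_l(r,U)\,(dW'^l-dW^l)+\sum_lDv_l\,v_l(r,U)\,dr,\qquad U_{s_1}=0,$$
up to the first time $\tau$ at which $r=t$, or $|U_r|=a$, or $\max_{|u|\le a}|\Psi_r(u)|\ge R$.

Apply Step 2 to a countable dense set of $u$ and use continuity. Almost surely, for almost all $r<\tau$ and all $|u|\le a$, we have $\sigma_l\circ\Psi_r=D\Psi_r\,v_l$. Differentiating in the direction $v_l$ gives
$$D(\sigma_l\circ\Psi_r)v_l=D^2\Psi_r(v_l,v_l)+D\Psi_r\,Dv_l\,v_l .$$
Since $d\langle U\rangle=2\sum_lv_l\otimes v_l\,dr$ and $d\langle W^l,U\rangle=-v_l\,dr$, the extra drift terms in (2.1) cancel, and so do the terms in $dW$. What remains is
$$d[\Psi_r(U_r)]=b(r,\Psi_r(U_r))\,dr+\sum_l\sigma_l(r,\Psi_r(U_r))\,dW'^l .$$
By pathwise uniqueness, almost surely
$$\Psi'_r(0)=\Psi_r(U_r)\qquad\text{for }r\le\tau . \tag{3.3}$$

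*Step 4: a null set carrying the law.* Let
$$\mathcal Z_R=\big\{z:\ \mathbf P\big(z=\Psi_t(u)\text{ for some }|u|\le a_0\big)>0\big\}.$$
This is a deterministic Borel set. Since $k<d$, Fubini's theorem gives $|\mathcal Z_R|=0$.

Almost every realization of $W'$ has two properties. First, (3.3) holds for almost every $W$ and all rational $a$. Second, $\Psi'$ lies in the support of the law of $\Psi$, in the separable space of continuous functions of $(r,u)$.

Fix such a realization for which $\Psi'(0)$ stays in $B_R$. Choose a rational $a$ with $\max_{r\le t,|u|\le a}|\Psi'_r(u)|<R$, and put
$$\eta=\min_{r\le t,\ |u|=a}|\Psi'_r(u)-\Psi'_r(0)|>0 .$$
With positive probability in $W$ we have $\sup|\Psi-\Psi'|<\eta$ and $\max_{r\le t,|u|\le a}|\Psi_r(u)|<R$. On this event (3.3) rules out $|U_\tau|=a$. So $\tau=t$ and $\Psi'_t(0)=\Psi_t(U_t)$. Hence $\Psi'_t(0)\in\mathcal Z_R$.

Letting $R\to\infty$ through the integers shows that $P(t,s_1,x_1,\cdot)$ is carried by the null set $\bigcup_R\mathcal Z_R$. $\square$

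### 3.3 Criteria for accessibility and controllability

We note that
$$|A|=0\quad\Longrightarrow\quad P(t,s,y,A)=0\ \text{ for almost every }y. \tag{3.4}$$
This follows from Fubini's theorem, because the cut-off flows are diffeomorphisms.

**Theorem 3.3.** *Let $\theta\in\mathcal C$.*

*(i) The following are equivalent: $\theta$ is accessible; there is a regular control from every $(s,x)$; for every $(s,x)$ some $P(t,s,x,\cdot)$ is not singular with respect to Lebesgue measure.*

*(ii) The following are equivalent:*

- *(a) $\theta$ is controllable;*
- *(b) for all $s,x,y$ there is $t$ such that $P(t,s,x,\cdot)$ and $P(t,s,y,\cdot)$ are not mutually singular;*
- *(c) $\theta$ is accessible, and for all $s,x,y$ the closures of $\mathcal R(t,s,x)$ and $\mathcal R(t,s,y)$ meet for some $t$.*

*Proof.* Part (i) follows from Propositions 3.1 and 3.2. In (ii), clearly (a) implies (c).

Assume (c), and let $z$ lie in both closures at time $t$. Take a regular control from $(t,z)$. Every neighbourhood of $z$ meets both reachable sets and, by Lemma 2.2, has positive mass under both laws. So Proposition 3.1 gives (a) and (b).

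Assume (b). The supports meet, so the closures meet by Lemma 2.2. If $\theta$ were not accessible, Proposition 3.2 would give $(s_1,x_1)$ and null sets $A_n$ with $P(s_1+n,s_1,x_1,A_n)=1$ for all $n\in\mathbb N$. By (3.4) there is $y$ with $P(s_1+n,s_1,y,A_n)=0$ for all $n$. The total variation distance between two solutions does not increase in time. So the laws from $x_1$ and $y$ would be mutually singular at all times, contrary to (b). $\square$

**Corollary 3.4.** *Suppose Assumption 1 holds and every limit equation is accessible. Let $\mathcal D\subset\mathbb R^d$ be compact. There are $t_*,\delta>0$ and open sets $O_1,\dots,O_J$ covering $\mathcal D$ with the following property. For every $\theta\in\Theta$ and every $j$ there is a ball $B$ of radius $\delta$ such that $P^\theta_{t_*}(x,\cdot)\ge\delta|\cdot\cap B|$ for all $x\in O_j$.*

*Proof.* Having a regular control of given length is an open condition on $(\theta,x)$, and regular controls can be prolonged. By compactness one length $t_*$ serves for all of $\Theta\times\mathcal D$. Cover this set by finitely many neighbourhoods from Proposition 3.1(ii). Take for the $O_j$ balls whose radius is below a Lebesgue number of the cover. $\square$

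We now give a bracket condition. Call a function or vector field *regular in space* if it satisfies Assumption 1(i). Let $\mathfrak h$ be the smallest set of time-dependent vector fields that contains $\sigma_1,\dots,\sigma_m$ and is closed under:

- sums, and multiplication by functions that are regular in space;
- Lie brackets $[v,w]=Dw\,v-Dv\,w$ in the $x$-variable;
- the operation $w\mapsto\dot w+[b_0,w]$, applied whenever $w(t,\cdot)=w(0,\cdot)+\int_0^t\dot w(r,\cdot)\,dr$ with $\dot w$ regular in space.

For coefficients that are smooth in time with locally bounded derivatives, $\mathfrak h$ contains the parabolic Hörmander brackets. In general it contains the brackets of the $\sigma_l$ alone, which are used by Krylov [18] for measurable time dependence.

**Proposition 3.5.** *Let $\theta\in\mathcal C$. Suppose that for every $(s,x)$ there are a controlled path $y$ from $(s,x)$ and $w_1,\dots,w_d\in\mathfrak h$ such that the vectors $w_i(r,y_r)$ are independent for a set of $r$ of positive measure. Then $\theta$ is accessible.*

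*Proof.* Suppose not, and take $k,s_1,x_1,\iota$ as in Proposition 3.2. Let $h$ be the control given by the hypothesis at $(s_1,x_1)$, and let $\phi_r$ be its flow near $x_1$. Let $S$ be the image under $\iota$ of a small open disc.

Consider the fields $w$, regular in space, whose pull-back $\phi_r^*w(r,\cdot)$ is tangent to $S$ for almost every $r$. By (3.2) they include the $\sigma_l$, and they are closed under the first two operations. If such a $w$ has a time derivative as above, its pull-back is tangent for all $r$, and
$$\tfrac d{dr}\phi_r^*w=\phi_r^*\Big(\dot w+[b_0,w]+\sum_lh^l[\sigma_l,w]\Big).$$
So they are closed under the third operation as well. Thus all of $\mathfrak h$ is tangent to a manifold of dimension $k<d$, a contradiction. $\square$

The condition is not necessary. Take $dX=-X\,dt+\sigma(t)\,dW$ in $\mathbb R^2$ with $m=1$, where the two components of $\sigma$ are nonzero continuous periodic functions with disjoint supports. This equation is controllable, although the fields in $\mathfrak h$ are parallel at almost every time.

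## 4 Entrance measures of SDEs with recurrent coefficients

### 4.1 Conservation of the total variation distance

In this subsection and the next, the hypotheses of Theorem 1.2 are in force. The first lemma turns weak closeness into closeness in total variation.

**Lemma 4.1.** *Let $\mathcal T$ be a tight set of measures of mass at most one, and let $\varepsilon>0$. There is $T$ with the following property. Suppose $\theta^n\to\theta$ in $\Theta$, and $\nu_n\to\nu$, $\nu'_n\to\nu'$ weakly, all of mass at most one. If $P_t^{\theta*}\nu\in\mathcal T$ for all $t\ge0$, then*
$$\limsup_{n\to\infty}\big\|P_T^{\theta^n*}(\nu_n-\nu_n')\big\|\le\|\nu-\nu'\|+\varepsilon .$$

*Proof.* Choose a compact set $\mathcal D$ whose complement has mass at most $\varepsilon/4$ under every element of $\mathcal T$. Take $t_*,\delta,O_1,\dots,O_J$ from Corollary 3.4, and put $\xi^n_k=P_{kt_*}^{\theta^n*}(\nu_n-\nu'_n)$.

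The positive and negative parts of $\xi^n_k$ are dominated by weakly convergent sequences. So any subsequence has a further subsequence along which, for every $k$, they converge weakly to measures $a_k^+$ and $a_k^-$. Let $m_k=\lim_n\|\xi_k^n\|$, which is nonincreasing in $k$. We have $a_k^+\le P^{\theta*}_{kt_*}\nu$ and $a_k^+-a_k^-=P^{\theta*}_{kt_*}(\nu-\nu')$. Hence $a_k^+\wedge a_k^-$ has mass at least $\frac12(m_k-\|\nu-\nu'\|)$.

Suppose $m_k>\|\nu-\nu'\|+\varepsilon$. Then some $O_j$ has mass greater than $\varepsilon/(4J)$ under both $a_k^+$ and $a_k^-$, and hence under both parts of $\xi^n_k$ for large $n$. The common component from Corollary 3.4 cancels in the next step, so $m_{k+1}\le m_k-c$, where $c=\delta|B_\delta|\varepsilon/(2J)$. Since $m_0\le2$, we can take $T=kt_*$ for any integer $k>2/c$. $\square$

Consider pairs $(\theta,\mu)$, where $\theta\in\Theta$ and $\mu$ is an entrance measure of $\theta$ multiplied by a constant in $[0,1]$. Convergence of pairs means convergence of $\theta$ and weak convergence of each $\mu_t$. By Lemma 2.1 it suffices to check this for negative integers $t$. So the topology is metrizable, and a set of pairs whose measures lie in one tight set has compact closure. Pairs are shifted by $(\theta,\mu)\mapsto(\theta_s,\mu_{s+\cdot})$. For a set $\mathcal Y$ of pairs, $\mathcal Y(\theta)$ denotes its fibre over $\theta$.

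**Lemma 4.2.** *Let $\mathcal Y$ be a nonempty compact shift-invariant set of pairs.*

*(i) For $\mu,\nu\in\mathcal Y(\theta)$, the distance $\|\mu_t-\nu_t\|$ does not depend on $t$.*

*(ii) If $\theta^n\to\theta$ and $\mu\in\mathcal Y(\theta)$, there are $\mu^n\in\mathcal Y(\theta^n)$ with $\mu_0^n\to\mu_0$ weakly.*

*Proof.* Fix $\varepsilon>0$. By Lemma 4.1 and compactness there are $T,\eta>0$ such that, for $\mu,\nu$ in the same fibre,
$$d_w(\mu_{-T},\nu_{-T})<\eta\quad\Longrightarrow\quad\|\mu_0-\nu_0\|<\varepsilon . \tag{4.1}$$
Hence there is a largest $q$ such that some fibre $\mathcal Y(\theta')$ contains $\nu^1,\dots,\nu^q$ with $\|\nu^i_0-\nu^j_0\|\ge\varepsilon$ for $i\ne j$. As $s\downarrow-\infty$, the distances $\|\nu_s^i-\nu^j_s\|$ increase to limits $d_{ij}$.

Let $\mathcal Z$ be the set of limit points of the shifts of $(\theta',\nu^1,\dots,\nu^q)$ as $s\to-\infty$. It is nonempty, compact and shift-invariant, so by minimality it projects onto $\Theta$. For every element $(\theta,\zeta^1,\dots,\zeta^q)$ of $\mathcal Z$ and every $t$,
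$$\|\zeta^i_t-\zeta^j_t\|=d_{ij}.$$
Here "$\le$" is the lower semicontinuity of the norm under weak convergence, and "$\ge$" is Lemma 4.1. By the maximality of $q$, at each time every element of $\mathcal Y(\theta)$ is within total variation distance $\varepsilon$ of some $\zeta^i$.

(i) Let $s<t$. Choose $\zeta^i$ and $\zeta^j$ within $\varepsilon$ of $\mu$ and $\nu$ at time $s$. They are still within $\varepsilon$ at time $t$. Thus
$$\|\mu_s-\nu_s\|\le d_{ij}+2\varepsilon\le\|\mu_t-\nu_t\|+4\varepsilon .$$
Since $\varepsilon$ is arbitrary and the distance is nonincreasing, it is constant.

(ii) Choose elements of $\mathcal Z$ over the $\theta^n$. Any subsequence has a further subsequence converging to an element of $\mathcal Z$ over $\theta$, and one component of the limit is within $\varepsilon$ of $\mu$ at time $0$. So $\limsup_n\min_{\nu\in\mathcal Y(\theta^n)}d_w(\nu_0,\mu_0)\le\varepsilon$ for every $\varepsilon$. $\square$

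### 4.2 Classification and almost periodicity

Now we give the proof of Theorem 1.2. Below, $\theta$ denotes equation (1.1). The arguments apply equally to every limit equation, since all of them have the same hull.

*Proof of Theorem 1.2.* (i) Let $\mathcal E_+$ be the cone of nonnegative multiples of tight entrance measures. Let $\xi$ be a difference of two of its elements. Lemma 4.2, applied to the closure of two orbits, shows that $\|\xi_t\|$ is constant. Hence $P^*(t,s)\xi_s^+$ and $P^*(t,s)\xi^-_s$ are mutually singular, and so they equal $\xi_t^+$ and $\xi_t^-$. Thus $\xi^\pm\in\mathcal E_+$, and $\mathcal E_+$ is closed under taking minima.

Call an open set $O$ *small at time $s$* if, for some $t$, the measures $P(t,s,x,\cdot)$, $x\in O$, have a nonzero common minorant. By Proposition 3.1, countably many such sets cover $\mathbb R^d$. The measures $\xi^+_s$ and $\xi^-_s$ cannot both charge a small set, for otherwise $\|\xi_t\|$ would decrease. This has two consequences. The supports of $\xi_s^+$ and $\xi_s^-$ are disjoint. Also, if $\mu,\nu\in\mathcal E_+$, $O$ is small at time $0$ and $\mu_0(O)>0$, then
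$$\nu_0=c\mu_0\ \text{ on }O,\qquad c=\nu_0(O)/\mu_0(O), \tag{4.2}$$
because $\nu_0-c\mu_0$ has one sign and zero mass on $O$.

Call a nonzero $\mu\in\mathcal E_+$ *extremal* if every $\nu\in\mathcal E_+$ with $\nu\le\mu$ is a multiple of $\mu$. We claim that every nonzero $\mu\in\mathcal E_+$ dominates an extremal element. Choose $O$, small at time $0$, with $\mu_0(O)>0$. The family
$$\{\nu\in\mathcal E_+:\ \nu\le\mu,\ \nu_0=\mu_0\text{ on }O\}$$
is closed under minima and decreasing limits. So it has an element $\hat\mu$ of least mass, and $\hat\mu$ is its least element.

Let $\nu\in\mathcal E_+$ with $\nu\le\hat\mu$, and let $c\in[0,1]$ be as in (4.2). If $c>0$, then $\hat\mu\wedge(\nu/c)$ belongs to the family. So in every case $\nu\ge c\hat\mu$. In the same way $\hat\mu-\nu\ge(1-c)\hat\mu$. Hence $\nu=c\hat\mu$, which proves the claim.

Let the $\mu^i$ be the extremal elements of mass one. For $i\ne j$, the minimum $\mu^i\wedge\mu^j$ is a multiple of both, and so it vanishes. Then $\mu^i$ and $\mu^j$ are the two parts of $\mu^i-\mu^j$, and they have disjoint supports. At most one $\mu^i_0$ charges a given small set, so the family is at most countable.

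Given a tight entrance measure $\mu$, let $p_i$ be the largest number with $p_i\mu^i\le\mu$. The remainder $\mu-\sum p_i\mu^i$ lies in $\mathcal E_+$ and dominates no extremal element, so it is zero. Conversely, every convex combination of the $\mu^i$ is a tight entrance measure.

(ii) Put $\nu_t=P^*(t,s)\nu$. The limit points of $(\theta_u,\nu_{u+\cdot})$ as $u\to\infty$ form a nonempty compact invariant set of pairs. Let $\mathcal Y$ be a minimal compact invariant subset of it, and let $(\theta',\mu')\in\mathcal Y$. Choose $u_n\to\infty$ with $\theta_{u_n}\to\theta'$ and $\nu_{u_n}\to\mu_0'$.

By Lemma 4.2(ii) and invariance, there are $\zeta^n\in\mathcal Y(\theta)$ with $\zeta^n_{u_n}\to\mu'_0$. Lemma 4.1 gives
$$\lim_{n\to\infty}\lim_{t\to\infty}\|\nu_t-\zeta^n_t\|=0 .$$
By Lemma 4.2(i), $(\zeta^n)$ is a Cauchy sequence for $\sup_t\|\cdot\|$. Its limit $\mu\in\mathcal Y(\theta)$ has the required property. Uniqueness also follows from Lemma 4.2(i).

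(iii) Apply the proof of (ii) to $\nu_t=\mu^i_t$. By uniqueness, $(\theta,\mu^i)$ lies in a minimal set $\mathcal Y$.

We claim that every $(\theta',\mu')\in\mathcal Y$ is extremal. Otherwise, by (i), $\mu'=\nu+\nu'$, where $\nu$ and $\nu'$ are nonzero multiples of tight entrance measures with disjoint supports. By minimality, some sequence of shifts of $(\theta',\mu')$ converges to $(\theta,\mu^i)$. Along a subsequence the shifts of $\nu$ and $\nu'$ converge too. The limits have sum $\mu^i$, so they equal $p\mu^i$ and $(1-p)\mu^i$ with $0<p<1$. But by Lemma 4.1 they are at distance at least $1$, a contradiction.

Distinct elements of a fibre of $\mathcal Y$ are therefore at distance $2$ at all times. By (4.1), there is $\eta>0$ such that the points of
$$F(\theta')=\{\mu_0:\mu\in\mathcal Y(\theta')\}$$
are at $d_w$-distance at least $\eta$ from each other, for every $\theta'$. So $F(\theta')$ is finite. By compactness and Lemma 4.2(ii), $F$ is continuous for the Hausdorff distance.

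Let the coefficients be almost periodic. Then the topology of $\Theta$ is given by a shift-invariant metric. Fix $\varepsilon<\eta/3$. If $\theta'$ and $\theta''$ are close enough, then $F(\theta'_t)$ and $F(\theta''_t)$ are within $\varepsilon$ of each other for all $t$. So for $\mu'\in\mathcal Y(\theta')$ and $\mu''\in\mathcal Y(\theta'')$, the continuous function $t\mapsto d_w(\mu'_t,\mu''_t)$ avoids the interval $(\varepsilon,\eta-\varepsilon)$. If it is at most $\varepsilon$ at $t=0$, it is at most $\varepsilon$ for all $t$.

Hence every sequence of translates of $\mu^i$ has a subsequence converging uniformly on $\mathbb R$. This is Bochner's criterion for almost periodicity. Finite sums and uniform limits preserve almost periodicity, so the result extends to all tight entrance measures.

Let the coefficients be quasi-periodic. Shifting their $n$ time variables separately by $r\in\mathbb R^n$ gives a continuous map $r\mapsto\theta(r)\in\Theta$. It has period $\tau_j$ in $r_j$, and $\theta(t,\dots,t)=\theta_t$. The sets $F(\theta(r))$ have a constant cardinality $q$. Since $\mathbb R^n$ is simply connected, they are the values of $q$ continuous functions of $r$.

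Translation by $\tau_j$ in $r_j$ permutes these functions, so each of them has period $q!\,\tau_j$ in $r_j$. The continuous path $t\mapsto\mu^i_t\in F(\theta_t)$ is the restriction of one of them to the diagonal. $\square$

### 4.3 Geometric convergence

*Proof of Theorem 1.3.* Assume (a).

*Step 1: every limit equation is accessible.* Let $\mathcal N$ be the set of $(\theta,x)\in\Theta\times\mathbb R^d$ with no regular control from $(0,x)$. It is closed, by Proposition 3.1. Suppose $(\theta,x)\in\mathcal N$. Then $(\theta_t,y)\in\mathcal N$ for all $y\in\mathcal R^\theta(t,0,x)$, and hence for all $y\in\operatorname{supp}P_t^\theta(x,\cdot)$.

By (2.2), for large $t$ this support meets $\{V\le2K\}$. So the projection of the compact set $\mathcal N\cap\{V\le2K\}$ contains a forward orbit, and by minimality it is all of $\Theta$. This contradicts (a) and Theorem 3.3. Thus $\mathcal N$ is empty.

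*Step 2: uniform convergence.* Let $\mathcal Y$ be the set of all pairs $(\theta,\mu)$ with $\mu$ a tight entrance measure. It is compact, since $\int V\,d\mu_t\le K$. By (4.1), there are only finitely many extremal measures $\mu^1,\dots,\mu^N$. By (2.2) and Theorem 1.2, the law $P_t^\theta(x,\cdot)$ approaches some $\pi^{\theta,x}\in\mathcal Y(\theta)$ as $t\to\infty$.

We claim that this convergence is uniform for $\theta\in\Theta$ and bounded $x$. Otherwise there are $\varepsilon>0$ and $(\theta^n,x_n)\to(\theta,x)$ with $\|P_n^{\theta^n}(x_n,\cdot)-\pi_n^{\theta^n,x_n}\|>\varepsilon$. Choose $t$ with $\|P_t^\theta(x,\cdot)-\pi_t^{\theta,x}\|\le\varepsilon/8$. By Lemma 4.2(ii), choose $\zeta^n\in\mathcal Y(\theta^n)$ with $\zeta^n_0\to\pi_0^{\theta,x}$.

Lemma 4.1, applied at time $t$, gives $T$ such that for large $n$,
$$\|P_u^{\theta^n}(x_n,\cdot)-\zeta^n_u\|\le\varepsilon/3\qquad\text{for all }u\ge t+T .$$
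Letting $u\to\infty$ and using Lemma 4.2(i), we find that $\pi^{\theta^n,x_n}$ and $\zeta^n$ are within $\varepsilon/3$ at all times. This is a contradiction.

*Step 3: the rate.* For equation (1.1), write the limit of the solution from $(s,x)$ as $\pi^{s,x}=\sum_ip_i(s,x)\mu^i$. The weights $p_i(s,x)=\lim_tP(t,s,x,\operatorname{supp}\mu^i_t)$ are Borel in $x$. Put
$$Q(t,s,x,\cdot)=P(t,s,x,\cdot)-\pi^{s,x}_t .$$
The solutions started at time $u$ from $P(u,s,x,\cdot)$ and from $\pi_u^{s,x}$ have the same limit. Hence $\int Q(u,s,x,dy)\,\pi_t^{u,y}=0$, and so
$$Q(t,s,x,\cdot)=\int Q(u,s,x,dy)\,Q(t,u,y,\cdot),\qquad s\le u\le t .$$

Choose $T$ so that $Ke^{-\gamma T}\le\frac14$, and $\|Q(s+T,s,x,\cdot)\|\le\frac14$ whenever $V(x)\le56K$. With $\beta=1/(8K)$,
$$\int(1+\beta V)\,d|Q(s+T,s,x,\cdot)|\le\|Q(s+T,s,x,\cdot)\|+\tfrac14+\tfrac14\beta V(x)\le\tfrac12(1+\beta V(x)).$$
For $V(x)>56K$ the last inequality uses $\|Q\|\le2$ and $\beta V(x)>7$. Iterating, and using (2.2) on the remaining interval, gives (b).

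*Step 4: necessity.* Assume (b). Let $f_t$ be continuous with values in $[0,1]$, equal to $1$ on the support of $\mu^i_t$ and to $0$ on the other supports. Then $P(t,s)f_t\to p_i(s,\cdot)$ as $t\to\infty$, locally uniformly and boundedly. So $p_i(s,\cdot)$ is continuous and $\int p_i(s,x)\,\mu^i_s(dx)=1$. In particular it is bounded below on some ball.

Start the equation at time $s$ from the uniform law on this ball. By (3.4) the law stays absolutely continuous. So (b) forces the mass of the singular part of $\mu^i_t$ to tend to zero as $t\to\infty$. This holds for each $i$, and by (b) again the same is true of $P(t,s,x,\cdot)$ for every $(s,x)$. Theorem 3.3(i) gives (a).

Finally, if $N=1$, the equation is controllable by Theorem 3.3(ii). If $N\ge2$, then points of $\operatorname{supp}\mu^1_s$ and $\operatorname{supp}\mu^2_s$ have disjoint reachable sets, by Lemma 2.2. $\square$

**Remark 4.3.** Step 1 and the last paragraph use only one initial time. So (b) holds with $N=1$ as soon as, for a single $s$, any two points can be steered from time $s$ to a common point by regular controls of equal length.

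## 5 Geometric versus subgeometric convergence without recurrence in time

**Lemma 5.1.** *Let $\mathcal H\subset\mathcal C$ be a compact set of controllable equations, and let $\mathcal D\subset\mathbb R^d$ be compact. There are an open set $\mathcal U\supset\mathcal H$ and $T,L,\delta>0$ such that for all $\theta\in\mathcal U$ and $x,y\in\mathcal D$,*
$$\|P_t^\theta(x,\cdot)-P_t^\theta(y,\cdot)\|\le2-\delta\quad(t\ge T),\qquad|\mathcal R_L^\theta(T,0,x)\cap\mathcal R^\theta_L(T,0,y)|\ge\delta .$$

*Proof.* Fix $(\theta,x,y)\in\mathcal H\times\mathcal D^2$. Choose $z\in\mathcal R^\theta(t,0,x)\cap\mathcal R^\theta(t,0,y)$ and a regular control from $(t,z)$. Let $O$ be a small open ball around $z$. By Lemmas 2.1 and 2.2, $P_t^{\theta'}(x',O)$ and $P_t^{\theta'}(y',O)$ are bounded below for $(\theta',x',y')$ near $(\theta,x,y)$. Proposition 3.1(ii) gives the first bound near $(\theta,x,y)$ at some time, and hence at all later times. Compactness makes it uniform.

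By concatenation, $x$ and $y$ are steered to a common point by regular controls. By Proposition 3.1(i) this property is open, and it persists at later times. So one time $T$, as large as we wish, serves for all of $\mathcal H\times\mathcal D^2$. Proposition 3.1(i) at time $T$ and compactness give the second bound. $\square$

*Proof of Theorem 1.5.* Let $K$ be as in (2.2). Apply Lemma 5.1 to $\mathcal D=\{V\le8K\}$, and increase $T$ so that $Ke^{-\gamma T}\le\frac12$. We follow Hairer-Mattingly [13].

Let $r,r'\in G$ with $r'-r\ge T$. Put $\beta=\delta/(4K)$ and $v=V(x)+V(y)$. By (2.2),
$$\rho_\beta\big(P(r',r,x,\cdot),P(r',r,y,\cdot)\big)\le\|P(r',r,x,\cdot)-P(r',r,y,\cdot)\|+\beta(v/2+2K).$$
For $v\le8K$ the right side is at most $2-\delta/2+\beta v/2$. For $v>8K$ it is at most $2+\frac34\beta v$. In both cases it is at most $\zeta(2+\beta v)$, where
$$\zeta=\max\Big\{1-\frac\delta4,\ \frac{2+6\beta K}{2+8\beta K}\Big\}<1 .$$
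Integrating against the positive and negative parts of a difference of probability measures, we see that $P^*(r',r)$ contracts $\rho_\beta$ by the factor $\zeta$.

Let $s\le t$ with $t\in G$. Take a maximal subset $r_1<\dots<r_n$ of $G\cap[s,t-T]$ with gaps at least $T$, and put $r_{n+1}=t$. Then $|G\cap[s,t]|\le(2n+1)T$. Apply the contraction on each $[r_i,r_{i+1}]$. If two solutions have laws $\nu_r,\nu'_r$ with $V$-moments at most $M$ at all times $r\in G\cap[s,t]$, we obtain
$$\rho(\nu_t,\nu'_t)\le C(1+M)e^{-\lambda|G\cap[s,t]|}. \tag{5.1}$$

By (2.2), this applies with $M=K(1+V(x)+V(x'))$ to solutions started from $(s,x)$ and $(s',x')$, where $s'\le s$. So $P(t,s,x,\cdot)$ converges in $\rho$ as $s\to-\infty$, to a limit $\mu_t$ that does not depend on $x$. It satisfies $\int V\,d\mu_t\le K$ and (1.3).

For $t\notin G$, choose $r\in G$ with $r\le t$ and $|G\cap[r,t]|\le1$. The operators $P^*(t,u)$, $u\in[r,t]$, are uniformly bounded for $\rho$. This extends the convergence and (1.3) to $t$. The limit is an entrance measure, and its uniqueness follows from (5.1).

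For the last statement, take $\mathcal H=\Theta$, $\kappa=0$, and $\gamma>0$ with $\limsup\frac1T\int_{-T}^0\alpha<-2\gamma$. We use the argument of Pliss [25]. For $r\le0$ put
$$f(r)=\int_r^0(\alpha_u+\gamma)\,du,\qquad\bar f(r)=\sup_{u\le r}f(u).$$
Then $\{f=\bar f\}\subset G$. The function $\bar f$ is Lipschitz with constant $\sup|\alpha|+\gamma$, and it is locally constant on $\{f<\bar f\}$. Moreover $\bar f(0)\ge0$, and $\bar f(s)\le-\gamma|s|$ for large $|s|$. Hence $|G\cap[s,0]|\ge\gamma|s|/(\sup|\alpha|+\gamma)$ for large $|s|$. $\square$

*Proof of Theorem 1.4.* Suppose (a) or (b) holds. For all $x,y$ there are $T,\delta>0$ with $\|P(s+T,s,x,\cdot)-P(s+T,s,y,\cdot)\|\le2-\delta$ for all $s$. By Lemma 2.1 and lower semicontinuity, this bound holds for every limit equation. Theorem 3.3(ii) gives (c).

Suppose (c) holds. Lemma 5.1 gives (d), and Theorem 1.5 with $G=\mathbb R$ gives (a). For (b), apply Corollary 3.4 to $\mathcal D=\{V\le2K\}$. Since $\mu_u(\mathcal D)\ge\frac12$, for each $u$ there is $j$ with $\mu_u(O_j)\ge1/(2J)$. By (a) there is $T'$, independent of $u$, such that $P(u,u-T',x,O_j)\ge1/(4J)$ for $|x|\le R$. This gives (b) with $T=T'+t_*$.

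Suppose (d) holds, and let $\theta'=\lim\theta_{s_n}$. The compact sets $\mathcal R_L(s_n+T,s_n,x)\cap\mathcal R_L(s_n+T,s_n,y)$ lie in a fixed ball and have measure at least $\delta$. So the points lying in infinitely many of them form a set of measure at least $\delta$. By weak compactness of the controls and Lemma 2.1(iii), each such point is reachable at time $T$ from both $(0,x)$ and $(0,y)$ for $\theta'$. As the hull is shift-invariant, (c) follows. $\square$

**Remark 5.2.** By Theorems 1.4 and 1.5, uniform geometric convergence is stable. It survives every perturbation within $\mathcal C$ that keeps Assumption 2 with the same constants and whose shifts are uniformly close to those of (1.1). This includes rapidly oscillating periodic forcing of mean zero and fixed amplitude. No such stability follows by comparing kernels directly, since for degenerate noise they may be mutually singular.

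## 6 Examples with degenerate noise

**Corollary 6.1.** *Suppose Assumptions 1 and 2 hold, the hull is minimal and $\sigma$ is continuous in $t$. Suppose that for one time $s$ the fields $\sigma_l(s,\cdot)$ and their iterated brackets span $\mathbb R^d$ at every point. Then there is a unique tight entrance measure, and it attracts all solutions geometrically in $\rho$. It is almost periodic, or quasi-periodic, if the coefficients are.*

*Proof.* By the Chow-Rashevskii theorem, the system $\dot y=\sigma(s,y)h$ can be steered between any two points in any time. Step 1 of Proposition 3.2, which is deterministic, shows that it has a regular control from every point. After rescaling and prolonging this control, every $x$ is steered to $0$ in unit time by a regular control.

On $[s,s+\varepsilon]$, rescaled to unit length, (1.2) becomes
$$\dot y=\varepsilon b_0(s+\varepsilon r,y)+\sigma(s+\varepsilon r,y)h .$$
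This converges to the previous system as $\varepsilon\to0$. By the proof of Proposition 3.1(i), for small $\varepsilon$ any two given points are steered to $0$ by regular controls of (1.2). Now apply Remark 4.3 and Theorem 1.2. $\square$

**Example 6.2.** Consider the double-well model
$$dX_t=(X_t-X_t^3+f(t))\,dt+\sigma(X_t)\,dW_t,$$
where $f$ is bounded and measurable. Let $\sigma$ be smooth, bounded with bounded derivative, and zero exactly on $[-a,a]$, where $a\ge0$. Both assumptions hold with $V=x^2$. The limit equations are obtained by replacing $f$ with the weak-$*$ limits $\tilde f$ of its translates.

*Uniform geometric convergence to a single entrance measure holds if and only if none of the equations $\dot x=x-x^3+\tilde f(t)$ has a solution staying in $[-a,a]$ for all $t\ge0$.*

Indeed, the reachable sets from the starting point of such a solution are single points, so the condition is necessary.

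Conversely, suppose there is no such solution, and fix a limit equation and two initial points. Every uncontrolled path enters $I_+=(a,\infty)$ or $I_-=(-\infty,-a)$, and within either half-line any motion can be realized. So from some time $r$ on, each of the two reachable sets contains one of the half-lines.

The points whose uncontrolled path from time $r$ visits $I_+$, and those whose path visits $I_-$, form two nonempty open sets covering $\mathbb R$. These sets must intersect, so some uncontrolled path crosses from one half-line to the other. Following it, both reachable sets eventually contain the same half-line. Theorem 1.4 applies.

For $a=0$ the condition says that $0$ is not a weak-$*$ limit of translates of $f$. Without forcing, both wells and the saddle then carry invariant measures. Every nonzero quasi-periodic forcing, however small, produces a unique and geometrically attracting quasi-periodic measure.

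**Example 6.3.** Consider the model with inertia,
$$dq=p\,dt,\qquad dp=(q-q^3-p+f(t))\,dt+g(t)\,dW_t .$$
Here $f$ is bounded and measurable, and $g$ is bounded and uniformly continuous. Both assumptions hold with $V=\frac12p^2+\frac14q^4+\frac12qp+1$.

*Uniform geometric convergence holds if and only if $\inf_s\int_s^{s+T}|g|>0$ for some $T$.*

If this fails, some limit equation has no noise. If it holds, then in every limit equation the noise coefficient is nonzero on some interval after any given time. On such an interval any smooth curve $q(\cdot)$ is a controlled path, so the reachable set is $\mathbb R^2$.

**Example 6.4.** Positive measure cannot be replaced by nonemptiness in the definition of controllability. Consider
$$dx=-x\,dt+\phi(x,y)\circ dW^1,\qquad dy=-y\,dt+\psi(x)\circ dW^2 .$$
Let $\phi,\psi$ be smooth and bounded with bounded derivatives. Suppose $\phi$ vanishes exactly at $(\pm1,0)$ and $\psi$ vanishes exactly on $[-2,2]$.

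Every point can be steered exactly to the origin and kept there. If $y\ne0$, first move $x$ beyond $2$ and steer $y$ to $0$. Then let the drift bring $x$ into $(-1,1)$, and steer it to $0$. However, the segment $[-1,1]\times\{0\}$ cannot be left. By (3.4), the law from the origin and the law from almost any other point remain mutually singular for ever.

**Example 6.5.** The multiples $q_i$ in Theorem 1.2 are needed. Let $\phi$ be smooth, even and bounded with bounded derivative, vanishing exactly at $\pm\frac12$, and consider
$$dY^1=(Y^1-(Y^1)^3)\,dt+\phi(Y^1)\,d\tilde W^1,\qquad dY^2=-Y^2dt+d\tilde W^2 .$$
This system is accessible. The half-planes $\{y^1\ge\frac12\}$ and $\{y^1\le-\frac12\}$ are invariant, and every point can be steered to $(1,0)$ or $(-1,0)$. So $N=2$.

Let $R_\vartheta$ be the rotation through the angle $\vartheta$. The process $X_t=R_{t/2}Y_t$ solves an SDE with $2\pi$-periodic coefficients, driven by the Brownian motion $\int R_{t/2}\,d\tilde W_t$. Its two extremal entrance measures are exchanged by a time shift of $2\pi$. They have period $4\pi$ and not $2\pi$.
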